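\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}

\begin{document}

\title[Carleson's formula for weighted Dirichlet spaces]{A short proof of Carleson's formula for weighted Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 46E20; secondary 30H25, 30J99}
\keywords{Dirichlet space, outer function, Carleson formula}

\begin{abstract}
We give a short proof of the Bouya--Hartmann extension of Carleson's formula to the spaces $\cD_\alpha$, and we determine when their estimate holds for the Dirichlet integral alone.
\end{abstract}
\maketitle

\section{\bf Introduction and statement of the main results.}

For $0\le\alpha<1$, the weighted Dirichlet space $\cD_\alpha$ consists of the analytic functions on the unit disk $\D$ for which
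\[
\|f\|_{\cD_\alpha}^2:=|f(0)|^2+\cD_\alpha(f),\qquad
\cD_\alpha(f):=\frac1\pi\int_\D|f'(z)|^2(1-|z|)^\alpha\,dA(z),
\]
is finite. Let $m$ be normalized Lebesgue measure on the unit circle $\T$. Throughout, $h\in L^2(\T)$ is non negative and $\log h\in L^1(\T)$; after a change on a null set, $0<h<\infty$ everywhere. The outer function
\[
O_h(z):=\exp\int_\T\frac{\xi+z}{\xi-z}\log h(\xi)\,dm(\xi)
\]
belongs to the Hardy space $H^2$ and has modulus $h$ a.e.\ on $\T$, see \cite{Gar}. Carleson \cite{Car} computed its unweighted Dirichlet integral:
\[
\cD_0(O_h)=\int_\T\int_\T\frac{\big(h^2(\xi)-h^2(\zeta)\big)\log\frac{h(\xi)}{h(\zeta)}}{|\xi-\zeta|^2}\,dm(\xi)\,dm(\zeta).
\]
Richter and Sundberg \cite{RS} found a local version of this identity. For $\alpha>0$, Aleman \cite{Ale} expressed the norm of $f$ through the difference between the Poisson integral of $|f|^2$ and $|f(z)|^2$. Related descriptions were given in \cite{Shi,Dya,Boe} for Besov spaces, and recently in \cite{BEEH,DLM}. Bouya and Hartmann \cite{BH} obtained a formula made of integrals over $\T$ only. Our purpose is to give a short proof of it.

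We first recall their quantities. For $\zeta,\xi\in\T$ write
\[
\rho:=|\xi-\zeta|,\qquad
\ell(\zeta,\xi):=\begin{cases}\log\dfrac{h(\zeta)}{h(\xi)}&\text{if }h(\xi)\le\frac12h(\zeta),\\ 0&\text{otherwise.}\end{cases}
\]
For $\delta>0$, integrating in the variable $\xi$, set
\[
a_\delta(\zeta):=\int_{\rho\ge\delta}\frac{\ell}{\rho^2}\,dm,\qquad
\widetilde a_\delta(\zeta):=\int_{\rho\le\delta}\ell\,dm,\qquad
b_\delta(\zeta):=\int_{\rho\le\delta}\frac{\ell}{\rho^{2-\alpha}}\,dm .
\]
Let $\Lambda$ be the class of measurable, a.e.\ positive functions on $\T$. For $\lambda\in\Lambda$ put
\begin{gather*}
N_\alpha(h):=\int_\T\int_\T\frac{|h(\xi)-h(\zeta)|^2}{\rho^{2-\alpha}}\,dm(\xi)\,dm(\zeta),\\
n_\alpha(h,\lambda):=\int_\T h^2(\zeta)\,a_{\lambda(\zeta)}(\zeta)^{1-\alpha}\,dm(\zeta),\qquad
\widetilde n_\alpha(h,\lambda):=\int_\T h^2(\zeta)\,b_{\lambda(\zeta)}(\zeta)\,dm(\zeta).
\end{gather*}
In \cite{BH} these three quantities are defined with arc length in place of $m$, which changes them by a factor at most $4\pi^2$. We write $X\stackrel{c}{\asymp}Y$ for $c^{-1}Y\le X\le cY$, infinite values being allowed. The constants implied by $\lesssim$ and $\asymp$ are absolute; in particular they do not depend on $\alpha$.

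\begin{thm}[Bouya--Hartmann]\label{first}
There is an absolute constant $C$ such that, for $0\le\alpha<1$ and $c_\alpha=C/(1-\alpha)$,
\[
\|O_h\|_{\cD_\alpha}^2\stackrel{c_\alpha}{\asymp}\|h\|_2^2+N_\alpha(h)+\inf_{\lambda\in\Lambda}\big\{n_\alpha(h,\lambda)+\widetilde n_\alpha(h,\lambda)\big\}.
\]
\end{thm}

Note that $c_\alpha$ stays bounded as $\alpha\to0$. The second result of \cite{BH} provides an explicit choice of $\lambda$, namely (with $\sup\emptyset=0$)
\[
\mu_h(\zeta):=\sup\Big\{\mu\in(0,1]:\ \max\Big(\delta a_\delta(\zeta),\frac{\widetilde a_\delta(\zeta)}{\delta}\Big)\le2\ \text{ for all }0<\delta\le\mu\Big\}.
\]

\begin{thm}[Bouya--Hartmann]\label{second}
We have $\mu_h\in\Lambda$. With $n_\alpha(h):=n_\alpha(h,\mu_h)$, $\widetilde n_\alpha(h):=\widetilde n_\alpha(h,\mu_h)$ and $c_\alpha$ as above,
\[
\|O_h\|_{\cD_\alpha}^2\stackrel{c_\alpha}{\asymp}\|h\|_2^2+N_\alpha(h)+n_\alpha(h)+\widetilde n_\alpha(h).
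\]
\end{thm}

The hypothesis $N_\alpha(h)<\infty$, made in \cite{BH} for Theorem \ref{second}, is not needed.

The original proof starts from an area integral whose integrand changes sign. It divides the disk into three regions and exploits cancellation in the derivative of the conjugate Poisson kernel. The proof below needs no decomposition of the disk and no estimate of a conjugate function. One pointwise inequality (Lemma \ref{point}) and Parseval's identity give a formula on each circle $|z|=r$. We average it over $r$, and what remains is a computation on each radius. Neither Carleson's formula nor Douglas' formula is used.

Several ingredients come from earlier work. The function $V$ of Section \ref{aux} is the one used in \cite{Ale,Dya}, and $\Phi$ is the integrand of the Richter--Sundberg formula. The inequality $V\le P[\Phi(h)]$ is a case of the variational formula of \cite[Proposition 2.1 and Theorem 2.2]{BEEH}. The interpretation of $\delta a_\delta+\widetilde a_\delta/\delta$ as a Poisson integral is from \cite{BH}, and a dichotomy like the one in our Lemma \ref{point} occurs in \cite[Lemma 3.3]{BH}. The point added here is that, once this Poisson integral is \emph{truncated at height one}, the same expression serves for the upper and the lower estimate.

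Bouya and Hartmann ask whether Theorem \ref{second} remains true for $\cD_\alpha(O_h)$ without the term $\|h\|_2^2$. Our estimates also settle this.

\begin{thm}\label{third}
Let $0\le\alpha<1$.
\begin{enumerate}
\item[1.] $\cD_\alpha(O_h)\stackrel{c_\alpha}{\asymp}N_\alpha(h)+\inf_{\lambda\in\Lambda}\{n_\alpha(h,\lambda)+\widetilde n_\alpha(h,\lambda)\}$.
\item[2.] $\cD_\alpha(O_h)$ and $N_\alpha(h)+n_\alpha(h)+\widetilde n_\alpha(h)$ are comparable, with constants independent of $h$, if and only if $\alpha\le\frac12$.
\end{enumerate}
\end{thm}

Section \ref{aux} contains the pointwise inequality and its integrated forms, and Section \ref{mu} the properties of $\mu_h$. The upper and lower estimates in Theorems \ref{first} and \ref{second} follow in Sections \ref{suff} and \ref{nec}. Section \ref{ex}, which is not needed for these two theorems, proves Theorem \ref{third}.

\section{\bf Auxiliary results.}\label{aux}

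From now on $f:=O_h$, and
\[
P[g](z):=\int_\T\frac{1-|z|^2}{|\xi-z|^2}\,g(\xi)\,dm(\xi),\qquad z\in\D.
\]
Thus $P[f]=f$ and $P[\log h]=\log|f|$ on $\D$. For $z\in\D$ and a point $\zeta\in\T$ where $|f(\zeta)|=h(\zeta)$, consider the non negative quantities
\begin{align*}
V&:=P[h^2](z)-|f(z)|^2, & F&:=P\big[|f-f(\zeta)|^2\big](z),\\
G&:=P\big[|h-h(\zeta)|^2\big](z), & S&:=P[\ell(\zeta,\cdot)](z).
\end{align*}
Expanding the square gives
\begin{equation}\label{FV}
F=V+|f(z)-f(\zeta)|^2.
\end{equation}

\begin{lem}\label{point}
We have
\[
\tfrac15V\le G+h^2(\zeta)\min(1,S)\le11F.
\]
\end{lem}

\begin{proof}
By homogeneity we may assume $h(\zeta)=1$. The function $\Phi(x):=x^2-1-2\log x$ is non negative on $(0,\infty)$, and
\begin{equation}\label{Phi}
\Phi(x)\le5(x-1)^2\quad(x\ge\tfrac12),\qquad
\tfrac12\log\tfrac1x\le\Phi(x)\le2\log\tfrac1x\quad(x\le\tfrac12).
\end{equation}
The first bound follows from $\log x\ge1-1/x$, which gives $\Phi(x)\le(1+2/x)(x-1)^2$. The others follow from $0\le1-x^2\le\frac32\log2$. Since $f$ is outer,
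\begin{equation}\label{outer}
P[\Phi(h)](z)=V+\Phi(|f(z)|).
\end{equation}

By \eqref{outer} and \eqref{Phi}, $V\le P[\Phi(h)](z)\le5G+2S$. We also have $V\le P[h^2](z)\le2G+2$. Together these give the left inequality.

For the right one, $G\le F$ by the triangle inequality, and $F\ge V+(1-|f(z)|)^2$ by \eqref{FV}. If $|f(z)|<\frac12$, then $1\le4F$. If $|f(z)|\ge\frac12$, then by \eqref{Phi} and \eqref{outer},
\[
S\le2P[\Phi(h)](z)\le2V+10(1-|f(z)|)^2\le10F.
\]
In both cases $\min(1,S)\le10F$.
\end{proof}

We now integrate over a circle. For $0\le t\le1$ let
\[
K_t(\zeta):=\int_\T\frac{\ell(\zeta,\xi)}{\max(t,\rho)^2}\,dm(\xi),
\]
a non increasing function of $t$. We agree that $1/0=\infty$.

\begin{lem}\label{scale}
For $0\le t\le1$,
\begin{multline*}
\sum_{j\ge1}\min\Big(j,\frac1t\Big)|\hat f(j)|^2\\
\asymp\int_\T\int_\T\frac{|h(\xi)-h(\zeta)|^2}{\max(t,\rho)^2}\,dm(\xi)\,dm(\zeta)+\int_\T h^2\min\Big(\frac1t,K_t\Big)\,dm.
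\end{multline*}
\end{lem}

\begin{proof}
Let $t>0$, $r=1-t$ and $z=r\zeta$. We have $|\xi-z|\ge t$, and $|\xi-z|$ differs from $\rho$ by at most $t$. Hence $|\xi-z|\asymp\max(t,\rho)$, so that
\begin{equation}\label{SK}
G\asymp t\int_\T\frac{|h(\xi)-h(\zeta)|^2}{\max(t,\rho)^2}\,dm(\xi),\qquad S\asymp tK_t(\zeta).
\end{equation}
By Parseval's identity and \eqref{FV},
\begin{equation}\label{VF}
\int_\T V\,dm(\zeta)=\sum_{j\ge1}(1-r^{2j})|\hat f(j)|^2,\qquad
\int_\T F\,dm(\zeta)=2\sum_{j\ge1}(1-r^j)|\hat f(j)|^2,
\end{equation}
and $1-r^{2j}\asymp1-r^j\asymp\min(jt,1)$. It now suffices to integrate Lemma \ref{point} in $\zeta$ and divide by $t$. The case $t=0$ follows by monotone convergence.
\end{proof}

Next we average over $t$. Let $\sigma$ be the probability measure on $[0,1]$ with $\sigma([0,s])=s^\alpha$ for $0<s\le1$. Thus $d\sigma=\alpha t^{\alpha-1}dt$ if $\alpha>0$, and $\sigma$ is the unit mass at $0$ if $\alpha=0$. For $A\ge0$ and $\rho>0$,
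\begin{equation}\label{up}
\int\min\Big(A,\frac1t\Big)\,d\sigma(t)\le\frac{A^{1-\alpha}}{1-\alpha},\qquad
\int\frac{d\sigma(t)}{\max(t,\rho)^2}\le\frac{2}{2-\alpha}\,\rho^{\alpha-2}.
\end{equation}
Indeed, these are equalities for $\alpha=0$, and for $\alpha>0$ the right sides are the integrals of the same functions against $\alpha t^{\alpha-1}dt$ over $(0,\infty)$. In the other direction, keeping only $t\le1/j$ and $t\le\min(\rho,s)$ respectively, we get for $j\ge1$ and $0<s\le1$
\begin{equation}\label{low}
\int\min\Big(j,\frac1t\Big)\,d\sigma(t)\ge j^{1-\alpha},\qquad
\int_{[0,s]}\frac{d\sigma(t)}{\max(t,\rho)^2}\ge\frac{\min(\rho,s)^\alpha}{\rho^2}.
\end{equation}

\begin{lem}\label{average}
Set $W(\zeta):=\int\min\big(1/t,K_t(\zeta)\big)\,d\sigma(t)$. Then
\[
\cD_\alpha(f)\lesssim N_\alpha(h)+\int_\T h^2W\,dm\lesssim\frac{\cD_\alpha(f)}{1-\alpha}.
\]
\end{lem}

\begin{proof}
Parseval's identity and the usual estimate of the Beta integral give
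\begin{equation}\label{coef}
\cD_\alpha(f)=2\sum_{j\ge1}j^2|\hat f(j)|^2\int_0^1r^{2j-1}(1-r)^\alpha\,dr\asymp\sum_{j\ge1}j^{1-\alpha}|\hat f(j)|^2 .
\end{equation}
Integrate Lemma \ref{scale} against $\sigma$. By \eqref{up} and \eqref{low}, the weight $\min(j,1/t)$ becomes a number between $j^{1-\alpha}$ and $j^{1-\alpha}/(1-\alpha)$. Since $\rho\le2$, the kernel $\max(t,\rho)^{-2}$ becomes a number between $\frac12\rho^{\alpha-2}$ and $2\rho^{\alpha-2}$.
\end{proof}

It remains to compare $W$ with $a_\delta^{1-\alpha}+b_\delta$ at each point $\zeta$. We omit $\zeta$ from the notation when it is fixed.

\section{\bf The function $\mu_h$.}\label{mu}

\begin{lem}\label{stop}
We have $\mu_h\in\Lambda$. At every point where $\mu:=\mu_h(\zeta)>0$,
\[
\mu a_\mu\le2,\qquad tK_t\le4\ \text{ for }0<t\le\mu,\qquad \mu K_\mu\ge2\ \text{ if }\mu<1.
\]
\end{lem}

\begin{proof}
For $t>0$ we have $tK_t=ta_t+\widetilde a_t/t$. Both terms are continuous in $t$, because $\ell(\zeta,\cdot)$ is integrable. So their maximum is at most $2$ on $(0,\mu]$, and equals $2$ at $t=\mu$ if $\mu<1$. This proves the three inequalities. By continuity, rational values of $\delta$ suffice in the definition of $\mu_h$, which is therefore measurable. Finally, by \eqref{SK},
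\[
tK_t(\zeta)\lesssim P\big[\,|\log h-\log h(\zeta)|\,\big]\big((1-t)\zeta\big).
\]
The right side tends to $0$ with $t$ for a.e.\ $\zeta$, as one sees by applying Fatou's theorem on radial limits to $|\log h-q|$ for all rational $q$. Hence $\mu_h>0$ a.e.
\end{proof}

\section{\bf The sufficiency.}\label{suff}

Let $\lambda\in\Lambda$ and $\delta=\lambda(\zeta)>0$. Splitting the integral $K_t$ at $\rho=\delta$ gives
\[
\min\Big(\frac1t,K_t\Big)\le\min\Big(\frac1t,a_\delta\Big)+\int_{\rho\le\delta}\frac{\ell}{\max(t,\rho)^2}\,dm .
\]
By \eqref{up} it follows that $W\le a_\delta^{1-\alpha}/(1-\alpha)+2b_\delta$. Lemma \ref{average} then yields
\begin{equation}\label{upper}
\cD_\alpha(f)\lesssim N_\alpha(h)+\frac{n_\alpha(h,\lambda)}{1-\alpha}+\widetilde n_\alpha(h,\lambda),\qquad\lambda\in\Lambda.
\end{equation}
As $|f(0)|\le\|h\|_2$ and $\mu_h\in\Lambda$, this proves the upper estimate of $\|O_h\|^2_{\cD_\alpha}$ in Theorems \ref{first} and \ref{second}.

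\section{\bf The necessity.}\label{nec}

Fix $\zeta$ with $\mu:=\mu_h(\zeta)>0$. By Lemma \ref{stop}, $K_t\le4\min(1/t,K_t)$ for $0\le t\le\mu$. Hence, by Tonelli's theorem and \eqref{low},
\begin{equation}\label{near}
4W\ge\int_{[0,\mu]}K_t\,d\sigma(t)\ge\int_\T\frac{\min(\rho,\mu)^\alpha}{\rho^2}\,\ell\,dm\ge b_\mu .
\end{equation}
If $\mu<1$, the first inequality in \eqref{near}, the monotonicity of $K_t$ and Lemma \ref{stop} also give
\begin{equation}\label{far}
4W\ge\mu^\alpha K_\mu\ge2\mu^{\alpha-1}\ge(2/\mu)^{1-\alpha}\ge a_\mu^{1-\alpha}.
\end{equation}
If $\mu=1$, then $a_\mu\le2$. In all cases $a_\mu^{1-\alpha}+b_\mu\le8W+2$. Multiply by $h^2$ and integrate. Since $\|h\|_2^2\lesssim\|f\|_{\cD_\alpha}^2$ by \eqref{coef}, Lemma \ref{average} gives
\[
\|h\|_2^2+N_\alpha(h)+n_\alpha(h)+\widetilde n_\alpha(h)\lesssim\frac{\|f\|_{\cD_\alpha}^2}{1-\alpha}.
\]
This is the lower estimate in Theorem \ref{second}. It implies the one in Theorem \ref{first}, because $\mu_h\in\Lambda$. Both theorems are proved.\qed

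\section{\bf An example and the homogeneous estimate.}\label{ex}

We prove Theorem \ref{third}. The upper estimates of $\cD_\alpha(f)$ are contained in \eqref{upper}, so only the lower ones are in question.

\medskip
\noindent\underline{Assertion 1.}
Take $\lambda=\mu_h$ where $\mu_h<1$, and $\lambda=2$ where $\mu_h=1$. At the latter points $a_2=0$, and the last integral in \eqref{near} is at least $\frac12b_2$. Together with \eqref{near} and \eqref{far}, this shows that $a_\lambda^{1-\alpha}+b_\lambda\le8W$ a.e. Lemma \ref{average} concludes the proof.

\medskip
\noindent\underline{Assertion 2 for $\alpha>\frac12$.}
Let $0<\varepsilon<\pi/6$, let $h=\frac12$ on the arc $I=\{e^{i\theta}:|\theta|<\varepsilon\}$, and let $h=1$ elsewhere. A point $\zeta$ with $\operatorname{Re}\zeta<0$ is at distance at least $1\ge\mu_h(\zeta)$ from $I$, so $a_{\mu_h(\zeta)}(\zeta)\gtrsim\varepsilon$. Thus $n_\alpha(h)\gtrsim\varepsilon^{1-\alpha}$. On the other hand, \eqref{upper} with $\lambda\equiv2$ gives
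\[
\cD_\alpha(O_h)\lesssim\int_I\int_{\T\setminus I}\rho^{\alpha-2}\,dm\,dm\lesssim\frac{\varepsilon^\alpha}{\alpha(1-\alpha)}.
\]
Therefore $n_\alpha(h)/\cD_\alpha(O_h)\to\infty$ as $\varepsilon\to0$.

\medskip
\noindent\underline{Assertion 2 for $\alpha\le\frac12$.}
Normalize $f(0)=1$ and put
\[
\varepsilon^2:=\sum_{j\ge1}j^{1/2}|\hat f(j)|^2,\qquad\text{so that}\qquad\|f-1\|_2^2\le\varepsilon^2\lesssim\cD_\alpha(f).
\]
We may assume $\varepsilon>0$. By \eqref{near}, \eqref{far} and Lemma \ref{average}, it is enough to prove
\begin{equation}\label{rest}
\int_{\mu_h=1}h^2a_1^{1-\alpha}\,dm\lesssim\varepsilon^2 .
\end{equation}
Recall that $a_1\le2$ on this set. If $\varepsilon\ge\frac1{20}$, then \eqref{rest} follows from $\|h\|_2^2\le1+\varepsilon^2$, so let $\varepsilon<\frac1{20}$. The points where $|h-1|>\frac1{10}$ contribute $\lesssim\varepsilon^2$, since $h\le11|f-1|$ there.

Now fix $\zeta$ with $|h(\zeta)-1|\le\frac1{10}$, and let $t=(20\varepsilon)^4$. For $|z|=1-t$, the Cauchy--Schwarz inequality gives
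\[
|f(z)-1|^2\le\varepsilon^2\sum_{j\ge1}j^{-1/2}e^{-2jt}\le2\varepsilon^2t^{-1/2}<\tfrac1{100}.
\]
Hence, if $\ell(\zeta,\xi)>0$, the number $x=h(\xi)/|f(z)|$ is at most $\frac23$, and $\ell(\zeta,\xi)\le2\log\frac1x\lesssim\Phi(x)$. Applying \eqref{outer} to $h/|f(z)|$, we get
\[
P[\ell(\zeta,\cdot)](z)\lesssim P\big[\Phi(h/|f(z)|)\big](z)=V/|f(z)|^2\lesssim V.
\]
Average over the circle $|z|=1-t$ and use \eqref{VF}:
\[
a_1(\zeta)\le\int_\T\ell(\zeta,\xi)\,dm(\xi)\lesssim\sum_{j\ge1}\min(jt,1)|\hat f(j)|^2\le t^{1/2}\varepsilon^2\lesssim\varepsilon^4.
\]
Thus $h^2(\zeta)a_1(\zeta)^{1-\alpha}\lesssim\varepsilon^{4(1-\alpha)}\le\varepsilon^2$, and \eqref{rest} follows.\qed

\end{document}
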